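\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{How many general points lie on a $k$-gonal curve?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
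Splitting loci classify the maps from a general $k$-gonal curve to projective space. We study the interpolation problem for the images of these maps. When the fibers of the pencil span $\bP^r$, we show that the curves pass through as many general points as a dimension count allows, provided that $\rho+g-2k\geq 6r^4$. For given $r$ and $k$ this leaves finitely many degrees and genera. For curves lying on a balanced scroll of dimension between $4$ and $k-1$, we show that the normal bundle in the scroll is stable and satisfies interpolation, with finitely many exceptions for each $k$. The proofs attach rational normal curves along fibers of the pencil and let these fibers collide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $f\colon C\to\bP^1$ be a general cover of degree $k$ and genus $g$ over $\C$. For a splitting type $\vec e=(e_1\leq\cdots\leq e_k)$, the \textit{splitting locus} $W^{\vec e}(C)\subset \Pic(C)$ consists of the line bundles $L$ with $f_*L\cong\cO(\vec e)$. Its dimension is $g-u(\vec e)$, where $u(\vec e)=h^1\cEnd(\cO(\vec e))$, and the components of $W^r_d(C)$ are closures of such loci \cite{Lar21,CPJ22,LLV25}. Lin has shown that these components have rational singularities, and has determined which universal splitting loci are Gorenstein \cite{Lin25a,Lin25b}. Less is known about the projective curves that splitting loci parametrize, although the embedding theorem of \cite{CPJ+26} says when they are smooth. For curves of general moduli, E.~Larson and Vogt \cite{LV23} solved the \textit{interpolation problem}, which asks through how many general points such a curve can be made to pass. Here we take up this problem for curves of fixed gonality.

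Fix $r\geq3$. By a \textit{Hurwitz--Brill--Noether (HBN) curve} in $\bP^r$ we mean a smooth connected curve $C\subset\bP^r$ with $H^1(T_{\bP^r}|_C)=0$, together with a map $f\colon C\to\bP^1$ whose general fiber spans $\bP^r$. We write $d$ and $g$ for the degree and genus of $C$, and $k$ for the degree of $f$. Up to automorphisms of $\bP^1$, these curves form an irreducible family of dimension
\[
	\nu=(r+1)d-(r-3)(g-1)-(g-2k+2).
\]
Put $\rho=(r+1)d-rg-r(r+1)$. We call $(d,g,k)$ \textit{admissible} if $g\geq 2k-1$ and either
\[
	k\geq r+2 \text{ and } \rho\geq0,\qquad\text{or}\qquad k=r+1\text{ and } d\geq g+r.
\]
The inequality $g\geq2k-1$ says that a general curve has no pencil of degree $k$. The displayed conditions are necessary for an HBN curve to exist, since $\chi(T_{\bP^r}|_C)=\rho+\dim PGL_{r+1}$ and $\cO^{\oplus(r+1)}$ injects into $f_*\cO_C(1)$.

\begin{example}
	\begin{enumerate}
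		\item Let $\vec e=(\vec e_-,0^{r+1})$, where $\vec e_-$ is balanced with negative entries and $u(\vec e)\leq g$. A general $L\in W^{\vec e}(C)$ embeds $C$ as an HBN curve in $\bP^r$.
		\item For $r=3$ we have $\nu=4d-g+2k-2$. Each point imposes two conditions, so we expect an HBN curve through $2d+k-1-\lceil g/2\rceil$ general points. With no condition on the gonality, the expected number is $2d$.
	\end{enumerate}
\end{example}

We prove that the dimension count gives the right answer.

\begin{theorem}\label{thm:main}
Let $r\geq 3$, and let $(d,g,k)$ be admissible with $\rho+g-2k\geq6r^4$. There is an HBN curve with invariants $(d,g,k)$ through $n$ general points of $\bP^r$ if and only if
\[
	(r-1)n\leq(r+1)d-(r-3)(g-1)-(g-2k+2).
\]
\end{theorem}

On the other components of $W^r_d(C)$, the spans of the fibers of $f$ sweep out a scroll. These components have \textit{tame} splitting types: $\vec e=(\vec e_-,\vec e_+)$, where $\vec e_\pm$ are balanced, and we take the entries of $\vec e_-$ to be smaller than those of $\vec e_+$. The inclusion $\cO(\vec e_+)\subset f_*L$ maps $C$ to $S=\bP\cO(\vec e_+)$. Following \cite{ALY19}, a vector bundle $N$ on $C$ \textit{satisfies interpolation} if $H^1(N)=0$ and, for a general effective divisor $D$ of any degree, either $H^0(N(-D))=0$ or $H^1(N(-D))=0$.

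\begin{theorem}\label{thm:scroll}
Fix $k>b\geq4$. Consider the pairs $(g,\vec e)$, where $g\geq2$ and $\vec e=(\vec e_-,\vec e_+)$ is tame of length $k$, with $\vec e_+$ of length $b$ and $u(\vec e)\leq g$. Up to shifting $\vec e$, all but finitely many such pairs have the following property. For a general cover and a general $L\in W^{\vec e}(C)$, the bundle $N_{C/S}$ is stable and satisfies interpolation.
\end{theorem}

Theorem \ref{thm:main} is proved by induction on $(d,g)$, with $r$ and $k$ fixed. Let $\delta_{d,g}(n)$ be the codimension in $(\bP^r)^n$ of the set of $n$-tuples lying on an HBN curve, and set $\delta_{d,g}(-1)=0$. Write
\[
	m=r-1,\qquad \kappa=\min\{k,r+2\},\qquad
	\eta=\begin{cases}2r+2&\text{if }k\geq r+2,\\ 3r&\text{if }k=r+1.\end{cases}
\]
Attaching a line to $C$ at one point raises $\nu$ by $m+2$. Attaching a rational normal curve at $\kappa$ points of a fiber of $f$ raises $\nu$ by $\eta$. The inductive steps are as follows.

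\begin{theorem}\label{thm:steps}
If there are HBN curves with invariants $(d,g,k)$, then there are HBN curves with invariants $(d+1,g,k)$ and $(d+r,g+\kappa-1,k)$. For all $n\geq0$,
\begin{enumerate}
	\item $\delta_{d+r,\,g+\kappa-1}(n)\leq\delta_{d,g}(n)$;
	\item $\delta_{d+1,\,g}(n+1)\leq\max\{0,\ \delta_{d,g}(n)-2\}$;
	\item $\delta_{d+mr,\,g+m(\kappa-1)}(n+\eta-1)\leq\max\{0,\ \delta_{d,g}(n)-m,\ \delta_{d,g}(n-1)-1\}$.
\end{enumerate}
\end{theorem}

Part (3) is the main point. A rational normal curve modifies the normal bundle of $C$ in $\kappa$ directions, but these directions are far from independent. We attach $m$ such curves and let them collide, in such a way that exactly one direction from each curve survives. The surviving directions are then general. The term $-1$ in (3) lets the induction wear away the error made in the base case.

\begin{remark}
\begin{enumerate}
	\item For $g\leq2k-2$ the pencil imposes no condition, and the interpolation problem is solved by \cite{LV23}. We use that theorem as a base case. See \cite{Vog26} for a survey of both interpolation and Hurwitz--Brill--Noether theory.
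	\item The closest earlier results for curves of special moduli that we know concern normal bundles of trigonal and tetragonal canonical curves \cite{Fon25a,Fon25b} and of hyperelliptic curves \cite{Liu26}. For general moduli, asymptotic stability results are proved in \cite{CS23}.
	\item When $\vec e_+$ is the nonnegative part of $\vec e$, the series $|L|$ maps $S$ to a scroll in $\bP^r$. In the cases covered by Theorem \ref{thm:scroll}, the curve can be made to pass through $n$ general points of $\bP^r$ whenever the scroll can and $(b-1)n\leq\chi(N_{C/S})$. Interpolation for smooth scrolls is due to Landesman \cite{Lan18}.
	\item Several of our tools are borrowed. Attaching rational normal curves goes back to Sernesi \cite{Ser84}, and attaching curves in the fibers of a fibration is central to \cite{GHS03}. Specializing and colliding modifications of normal bundles is the method of \cite{ALY19,LV23}. The proof of Theorem \ref{thm:steps}(2) is a variant of Terracini's lemma.
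	\item Our results do not settle the problem completely. Theorem \ref{thm:main} leaves open the range $\rho+g-2k<6r^4$, and we do not know whether it contains exceptions. We do not identify the exceptions in Theorem \ref{thm:scroll}, and we do not treat $b=3$ or $b=k$.
\end{enumerate}
\end{remark}

\section{Preliminaries}
Let $\cH$ be the irreducible stack of covers of $\bP^1$ of degree $k$ and genus $g$. We will use the following facts about a general $f\in\cH$.
\begin{itemize}
	\item[(A)] The map $L\mapsto f_*L$ from $\Pic(C)$ to the stack of vector bundles on $\bP^1$ is smooth. Its image consists of the splitting types with $u(\vec e)\leq g$. For each of these, the universal $W^{\vec e}$ has a unique component dominating $\cH$ \cite{Lar21,LLV25}.
	\item[(B)] If $\vec e$ has at least four nonnegative entries, a general $L\in W^{\vec e}(C)$ is very ample \cite{CPJ+26}.
	\item[(C)] The bundle $f_*\cO_C/\cO_{\bP^1}$ is balanced \cite{Bal89}. Thus $h^1(f^*T_{\bP^1})=0$ if $g\leq2k-2$, and $h^0(f^*T_{\bP^1})=3$ if $g\geq2k-2$.
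\end{itemize}
We also need the following fact about curves of general moduli.
\begin{itemize}
	\item[(D)] For $r\geq3$ and $\rho\geq0$, a general Brill--Noether curve in $\bP^r$ is smooth \cite{EH83} and has $H^1(T_{\bP^r}|_C)=0$ \cite{Gie82}. By \cite{LV23}, its normal bundle satisfies interpolation unless $(d,g,r)$ is one of $(5,2,3)$, $(6,2,4)$, $(7,2,5)$, $(6,4,3)$, $(10,6,5)$.
\end{itemize}

\subsection{HBN Curves in Scrolls}
Let $E$ be a balanced bundle of rank $b\geq4$ on $\bP^1$. Let $\pi\colon S=\bP E\to\bP^1$ be the bundle of its rank one quotients, with relative tangent bundle $T_\pi$. An \textit{HBN curve in $S$} is a smooth connected curve $C\subset S$, of degree $k\geq b$ over $\bP^1$, such that $H^1(T_\pi|_C)=0$ and the general fiber of $f=\pi|_C$ spans the fiber of $\pi$. Its degree $d$ is that of $L=\cO_S(1)|_C$. An HBN curve in $\bP^r$ is the same thing as an HBN curve in $\bP^1\times\bP^r$ that embeds in the second factor.

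We write $N_C=N_{C/S}$. The map $T_\pi|_C\to N_C$ is an isomorphism away from the ramification points of $f$, so $H^1(N_C)=0$.

\begin{proposition}\label{prop:irreducible}
The HBN curves in $S$ with given $(d,g,k)$, if there are any, form an irreducible family that is smooth over $\cH$. If $\vec e$ is tame, $u(\vec e)\leq g$ and $E=\cO(\vec e_+)$, then a general $L\in W^{\vec e}(C)$ on a general cover defines a general HBN curve in $S$.
\end{proposition}
\begin{proof}
The obstructions to extending $C\to S$ along a deformation of $f$ lie in $H^1(T_\pi|_C)$, which gives smoothness. An HBN curve is a triple $(f,L,\iota)$ satisfying open conditions, where $\iota\colon E\to f_*L$ is injective.

Let $\cI$ be the stack of injections $E\to V$, with $V$ a vector bundle of the same rank and degree as $f_*L$. It is open in the stack of extensions of $Q$ by $E$, where $Q$ varies in the irreducible stack of coherent sheaves on $\bP^1$ of fixed rank and degree. Hence $\cI$ is irreducible. Let $\vec a$ be the splitting type of $V$ at its general point. By (A), after shrinking $\cH$ the space of triples is smooth over $\cI$, so the triples with $L\in W^{\vec a}(C)$ are dense. They form an open subset of a vector bundle over the universal $W^{\vec a}$. Irreducibility now follows from (A).

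In the tame case, the general $Q$ is $\cO(\vec e_-)$ and $\Ext^1(Q,E)=0$, so $\vec a=\vec e$. Shift $\vec e$ so that $\vec e_+$ is its nonnegative part. Then $H^0(L)=H^0(E)$, and $C$ embeds in $S$ by (B). By (A), the map $H^1(\cO_C)\to H^1\cEnd(f_*L)$ is surjective. Since $E$ is a summand of $f_*L$, so is $H^1(\cO_C)\to H^1(f^*E^\vee\otimes L)$. The relative Euler sequence gives $H^1(T_\pi|_C)=0$.
\end{proof}

In particular, for a general HBN curve the monodromy group of $f$ is the full symmetric group. Hence any $b$ points of a general fiber are linearly independent.

\subsection{Attaching Vertical Curves}
For a vector bundle $N$ on a smooth curve and a nonzero $v\in N_p$, let $N[p\to v]$ be the sheaf of sections with at most a simple pole at $p$, in the direction $v$. Suppose $X=C\cup R\subset S$ is nodal and $\Gamma=C\cap R$. By \cite{HH85}, $N_X|_C$ is obtained from $N_C$ by the modifications $[p\to T_pR]$ for $p\in\Gamma$, and symmetrically for $N_X|_R$. The images of $N_C|_p$ and $N_R|_p$ in $N_X|_p$ are the same hyperplane, consisting of the directions that do not smooth the node. There is an exact sequence
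\begin{equation}\label{eq:restriction}
	0\to N_X|_R(-\Gamma)\to N_X\to N_X|_C\to0.
\end{equation}

\begin{lemma}\label{lem:vertical}
Let $C\subset S$ be an HBN curve and let $P\cong\bP^{b-1}$ be a fiber of $\pi$ transverse to $C$. Let $R\subset P$ be either a line with $|\Gamma|=1$, in which case we put $\epsilon=0$, or a rational normal curve with $|\Gamma|=b+1-\epsilon$, where $\epsilon\in\{0,1\}$. Then there is an exact sequence
\begin{equation}\label{eq:vertical}
	0\to N_{R/P}(-\Gamma)\cong\cO(\epsilon)^{\oplus(b-2)}\to N_X|_R(-\Gamma)\to\cO\to0.
\end{equation}
Moreover $H^1(N_X)=0$, the nodes of $X$ can be smoothed independently, and a general deformation of $X$ is an HBN curve. The same holds when several such curves are attached in distinct fibers.
\end{lemma}
\begin{proof}
The bundle $N_R$ is an extension of $\cO$ by $N_{R/P}$, and $T_pC$ maps onto the quotient at each $p\in\Gamma$. So $N_X|_R$ is an extension of $\cO(\Gamma)$ by $N_{R/P}$. The latter bundle is $\cO(1)^{\oplus(b-2)}$ for a line and $\cO(b+1)^{\oplus(b-2)}$ for a rational normal curve. This proves \eqref{eq:vertical}.

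Thus $H^1(N_X|_R(-\Gamma))=0$. Since $H^1(N_C)=0$, the sequence \eqref{eq:restriction} shows that $H^1(N_X)=0$ and that $H^0(N_X)$ surjects onto $N_X|_C/N_C$. So the nodes can be smoothed independently. Finally, the summands of $T_P|_R$ have degree at least $1$ for a line, and degree $b$ for a rational normal curve. Hence $H^1(T_\pi|_R(-\Gamma))=0$ and $H^1(T_\pi|_X)=0$. This vanishing and the spanning condition persist under deformation.
\end{proof}

A rational normal curve through $b+1$ general points of $P$ is determined by one more of its points, and its tangent direction at any one of the $b+1$ points can be chosen generally. Such curves therefore form a family of dimension $b-2\geq2$, and those meeting a given curve outside $\Gamma$ form a proper subfamily. The case $|\Gamma|=b$ reduces to this one by adding a general point. So when $S=\bP^1\times\bP^r$ and $C$ embeds in $\bP^r$, a general configuration $X$ as in Lemma \ref{lem:vertical} also embeds in $\bP^r$. This proves the existence statement in Theorem \ref{thm:steps}.

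\subsection{Reduction to a cohomology calculation}
Let $S=\bP^1\times\bP^r$. Let $X$ be an HBN curve in $\bP^r$, or a nodal curve as in Lemma \ref{lem:vertical} whose map to $\bP^r$ is unramified. Then $A=\pi^*T_{\bP^1}|_X$ is a line subbundle of $N_X$, and the quotient is the normal bundle $N_{X/\bP^r}$, of rank $m$. For a reduced divisor $D$ in the smooth locus, define
\[
	N_X\langle D\rangle=\ker\left(N_X\to (N_X/A)|_D\right).
\]
We use the same notation for any bundle that agrees with $N_X$ near $D$.

Consider the map sending a curve in $S$ with $n$ marked points to their images in $(\bP^r)^n$. Since $H^1(N_X)=0$, its source is smooth at $(X,D)$, and the cokernel of its differential is $H^1(N_X\langle D\rangle)$. By semicontinuity and generic smoothness,
\begin{equation}\label{eq:bound}
	\delta_{d,g}(n)\leq h^1(N_X\langle D\rangle),
\end{equation}
with equality for a general HBN curve $C$ and a general $D$ of degree $n$. Since $\chi(N_C)=\nu+3$, in that case
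\begin{equation}\label{eq:RR}
	\delta_{d,g}(n)=mn-\nu+\left(h^0(N_C\langle D\rangle)-3\right).
\end{equation}

\section{Some degenerations}
In the first three subsections, $C\subset\bP^r$ is a general HBN curve and $D\subset C$ is a general divisor of degree $n$. We put
\[
	\cN=N_C\langle D\rangle,\qquad U=H^0(\cN^\vee\otimes\omega_C),
\]
so that $\dim U=\delta_{d,g}(n)$. By Serre duality,
\begin{equation}\label{eq:dual}
	H^1(\cN[p_1\to v_1]\cdots[p_j\to v_j])^\vee=\{\theta\in U:\theta(v_1)=\cdots=\theta(v_j)=0\}
\end{equation}
for distinct points $p_i\notin D$.

\subsection{Attaching a Line}
For $p\in C$ and $y\in\bP^r\setminus C$, let $v(p,y)\in N_C|_p$ be the direction of the line from $p$ to $y$ inside the fiber of $\pi$.

\begin{lemma}\label{lem:rank2}
For general $y$, the functionals $\theta\mapsto\theta(v(p,y))$, as $p$ varies, span a subspace of $U^\vee$ of dimension at least $\min\{2,\dim U\}$.
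\end{lemma}
\begin{proof}
Generically $\cN=T_{\bP^r}|_C$. After trivializing line bundles at the generic point, $\theta\in U$ becomes a linear form on $\C^{r+1}$, with coefficients in $\C(C)$, whose value at $p$ vanishes on the point $p\in\bP^r$. We view it as a linear map $\theta\colon\C^{r+1}\to\C(C)$. Then $\theta(y)$ is the function $p\mapsto\theta(v(p,y))$. A nonzero $\theta$ has rank at least $2$, since otherwise $C$ would lie in a hyperplane.

It remains to show that if $\theta\neq0$ and $\theta(y),\theta'(y)$ are linearly dependent for all $y$, then $\theta'$ is a multiple of $\theta$. Write the two maps in coordinates as tuples of linear forms $\theta_i,\theta_i'$, with $\theta_1,\theta_2$ independent. From $\theta_1\theta_2'=\theta_2\theta_1'$ we get $\theta_1'=c\theta_1$ for a constant $c$. Then $\theta_1\theta_i'=\theta_i\theta_1'$ gives $\theta'=c\theta$.
\end{proof}

\begin{proposition}\label{prop:line}
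We have $\delta_{d+1,g}(n+1)\leq\max\{0,\delta_{d,g}(n)-2\}$.
\end{proposition}
\begin{proof}
Let $R$ be the vertical line from a general $p\in C$ to a general $y$, and mark $X=C\cup R$ at $D$ and $y$. By Lemma \ref{lem:vertical}, the space of marked deformations of $X$ is smooth, and the nodal curves form a smooth divisor $\{t=0\}$. This divisor has local coordinates $(w,z,y)$. Here $w$ parametrizes deformations of $(C,D)$, the coordinate $z$ is the image of the node in $\bP^1$, and $y$ is the image of the last marked point in $\bP^r$. Extend these to coordinates $(w,z,y,t)$, keeping the meaning of $y$.

Evaluation at the first $n$ points has the form
\[
	\Phi=\Phi_0(w)+t\,\Phi_1(w,z,y)+O(t^2).
\]
As $t\to0$, the vectors $\partial_w\Phi$, $\partial_t\Phi$ and $t^{-1}\partial_z\Phi$ tend to $\partial_w\Phi_0$, $\Phi_1$ and $\partial_z\Phi_1$. So $\delta_{d+1,g}(n+1)$ is at most the codimension of the span of $\Phi_1$ and $\partial_z\Phi_1$ in $\operatorname{coker}d\Phi_0=U^\vee$.

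By \eqref{eq:vertical}, $N_X|_R(-p)\langle y\rangle$ is an extension of $\cO$ by $\cO(-1)^{\oplus m}$, so it has no $H^1$. Hence $H^0(N_X\langle y\rangle)$ surjects onto $H^0(N_C[p\to v(p,y)])$. By \eqref{eq:dual}, the kernel of $\Phi_1\in U^\vee$ is therefore $\{\theta:\theta(v(p,y))=0\}$. This holds for every nearby position of the node, so $\Phi_1$ is proportional to the functional of Lemma \ref{lem:rank2}. If $U\neq0$, it is nonzero. If $\dim U\geq2$, it traces a nonconstant curve in $\bP(U^\vee)$ as $z$ varies, so $\Phi_1$ and $\partial_z\Phi_1$ are independent for general $z$.
\end{proof}

\subsection{Colliding Rational Normal Curves}
Put $\epsilon=r+2-\kappa$. We first describe the effect of one rational normal curve carrying $\epsilon+2$ marked points.

\begin{lemma}\label{lem:one}
Let $X=C\cup R$ be unramified over $\bP^r$, where $R$ is a vertical rational normal curve meeting $C$ in a set $\Gamma$ of $\kappa$ points disjoint from $D$. Fix $p\in\Gamma$ and a set $Y\subset R\setminus\Gamma$ of $\epsilon+1$ points. Near $p$ there is a line subbundle $\Lambda\subset N_C$, with $\Lambda_p=T_pR$, having the following property.

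Choose any local complement $Q$ to $A\oplus\Lambda$. Let $\cN'$ be obtained from $\cN$ by the modifications $[p'\to T_{p'}R]$ at the points $p'\in\Gamma\setminus\{p\}$, and by replacing $N_C$ near $p$ with
\[
	A\oplus\Lambda(p)\oplus Q(-p).
\]
Then $h^1(N_X\langle D+Y+y\rangle)\leq h^1(\cN')$ for general $y\in R$.

The subbundle $\Lambda$ can be chosen holomorphically in families. The analogous inequality holds for several curves $R$ in distinct fibers.
\end{lemma}
\begin{proof}
Away from $\Gamma$, the bundle $N_{R/P}$ maps isomorphically to $N_X/A$. So \eqref{eq:vertical} gives
\[
	0\to\cO(-1)^{\oplus m}\to N_X|_R(-\Gamma)\langle Y\rangle\to\cO\to0.
\]
The middle term has no $H^1$, and has a unique section $\sigma$ up to scale. This section spans a line subbundle $\Sigma\subset N_X|_R$ complementary to $N_{R/P}$. Every section $s$ of $N_X|_C\langle D\rangle$ therefore extends to a section $\tilde s$ of $N_X\langle D+Y\rangle$, uniquely up to multiples of $\sigma$. We choose $\tilde s$ to depend linearly on $s$.

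The line $A_p$ does not smooth the node, and $\Sigma_p$ does. Hence $A\oplus\Sigma$ is a rank two subbundle of $N_X|_R$ near $p$. For $y\neq p$ near $p$, restriction to $C$ identifies
\[
	H^0(N_X\langle D+Y+y\rangle)=\{s\in H^0(N_X|_C\langle D\rangle):\tilde s(y)\in A_y\oplus\Sigma_y\}.
\]
The right side is the kernel of $m-1$ linear conditions. As $y\to p$, these tend to the conditions $s(p)\in A_p\oplus\Sigma_p$. Let $\cN'\subset N_X|_C\langle D\rangle$ be the subsheaf that they define. Then $h^0(N_X\langle D+Y+y\rangle)\leq h^0(\cN')$. Both sheaves have Euler characteristic $\chi(N_X|_C\langle D\rangle)-(m-1)$, so the same inequality holds for $h^1$.

To identify $\cN'$, let $z$ be a coordinate on $C$ centered at $p$. Choose a local section $e$ of $N_C$ such that $e/z$ is a section of $N_X|_C$ whose value at $p$ spans $\Sigma_p$. Then $e(p)$ spans $T_pR$, and we let $\Lambda$ be spanned by $e$. Near $p$ we have $N_X|_C=A\oplus\Lambda(p)\oplus Q$, and so $\cN'=A\oplus\Lambda(p)\oplus Q(-p)$. The section $\sigma$, and hence $e$, can be chosen holomorphically in families. For several curves $R$, we impose the corresponding conditions on $s$ simultaneously.
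\end{proof}

\begin{proposition}\label{prop:collision}
Let $p_1,\dots,p_m$ be distinct points of a general fiber of $f$, and let $v_j\in N_C|_{p_j}$ be general. Then
\[
	\delta_{d+mr,\,g+m(\kappa-1)}(n+\eta-1)\leq h^1(\cN[p_1\to v_1]\cdots[p_m\to v_m]).
\]
\end{proposition}
\begin{proof}
Choose further points $p_{m+1},\dots,p_\kappa$ of the fiber. Let $z$ be a coordinate on $\bP^1$ centered at their image. It identifies a disc $\Delta_j\subset C$ around each $p_j$ with a disc in $\C$. We write $[c]$ for the point $z=c$ of $\Delta_j$.

Let $R_1,\dots,R_m$ be general vertical rational normal curves through $p_1,\dots,p_\kappa$. At each $p_j$ their tangent directions are general, so together with $A_{p_j}$ they form a basis of $N_C|_{p_j}$. The directions $v_j=T_{p_j}R_j$ for $j\leq m$ are jointly general, because they come from different curves. Extend $R_i$ to a holomorphic family $R_i(c)$ of rational normal curves through the points $[c]\in\Delta_j$, $1\leq j\leq\kappa$.

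For small $\tau\neq0$, let
\[
	X_\tau=C\cup R_1(\tau)\cup R_2(2\tau)\cup\cdots\cup R_m(m\tau).
\]
Mark $D$, the points $p_{m+1},\dots,p_\kappa$, and $\epsilon+2$ general points on each rational component. The number of marked points is
\[
	n+(\kappa-m)+m(\epsilon+2)=n+\eta-1.
\]
Apply Lemma \ref{lem:one}, taking the distinguished node of $R_i(i\tau)$ to be the one in $\Delta_i$. Together with \eqref{eq:bound}, this bounds the left side of the proposition by $h^1(\cN_\tau)$, for a bundle $\cN_\tau$ on $C$ that agrees with $\cN$ outside the discs.

We describe $\cN_\tau$ on $\Delta_j$. For $i\neq j$, let $\Lambda_{ij}\subset N_C|_{\Delta_j}$ be the line subbundle whose fiber at $[c]$ is tangent to $R_i(c)$. For $j\leq m$, let $\Lambda_{jj}$ be the subbundle given by Lemma \ref{lem:one}. It depends holomorphically on $\tau$, including at $\tau=0$. After shrinking the discs, $N_C|_{\Delta_j}=A\oplus\bigoplus_i\Lambda_{ij}$, and
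\[
	\cN_\tau|_{\Delta_j}=
	\begin{cases}
		A\oplus\Lambda_{jj}([j\tau])\oplus\bigoplus_{i\neq j}\Lambda_{ij}([i\tau]-[j\tau])&\text{if }j\leq m,\\[2pt]
		A\oplus\bigoplus_{i}\Lambda_{ij}([i\tau]-[0])&\text{if }j>m.
	\end{cases}
\]
These formulas define a holomorphic family of vector bundles across $\tau=0$, with
\[
	\cN_0=\cN[p_1\to v_1]\cdots[p_m\to v_m].
\]
The proposition follows by semicontinuity.
\end{proof}

The points $p_j$ are not independent general points, since they lie in one fiber. The next lemma bounds what is lost.

\begin{lemma}\label{lem:fiber}
For $p_j$ and $v_j$ as in Proposition \ref{prop:collision},
\[
	h^1(\cN[p_1\to v_1]\cdots[p_m\to v_m])\leq\max\{0,\ \delta_{d,g}(n)-m,\ \delta_{d,g}(n-1)-1\}.
\]
\end{lemma}
\begin{proof}
We may assume $n\geq1$, since otherwise $U=0$. Choose a general $v_j$ at every point $p_1,\dots,p_k$ of the fiber, and let $\lambda_j\in U^\vee$ be the functional $\theta\mapsto\theta(v_j)$. As $f$ has full symmetric monodromy, the space of ordered fibers with such vectors is irreducible. So the rank of a subset of the $\lambda_j$ depends only on its size. If all $k$ functionals together have rank $a$, it follows that any $a$ of them are independent. When $a\geq m$, the left side equals $\delta_{d,g}(n)-m$ by \eqref{eq:dual}.

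Suppose $a<m$, and let $U'$ be the common kernel of all the $\lambda_j$. The left side is then $\dim U'$. Given $j$, the space $U'$ is already cut out by $a$ functionals with indices different from $j$. So it does not change when $v_j$ is varied. As it is killed by $\lambda_j$ for general $v_j$, its elements vanish at $p_j$. Thus $U'$ consists of the sections vanishing on the whole fiber, and
\[
	\dim U'=h^0(\cN^\vee\otimes\omega_C\otimes f^*\cO(-1)).
\]

This number can be computed using any fiber. Write $D=D'+y$, and let $y'\neq y$ be another point of the fiber through $y$. Since $\cN^\vee(-y)\subset N_C\langle D'\rangle^\vee$, we get
\[
	\dim U'\leq h^0(N_C\langle D'\rangle^\vee\otimes\omega_C(-y')).
\]
The point $y'$ is general with respect to $D'$. So the right side is at most $\max\{0,\delta_{d,g}(n-1)-1\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:steps}}
Existence was shown after Lemma \ref{lem:vertical}. For (1), attach one rational normal curve $R$ and keep all the marked points on $C$. By \eqref{eq:restriction} and \eqref{eq:vertical}, $H^1(N_X\langle D\rangle)=H^1(N_X|_C\langle D\rangle)$. This is a quotient of $H^1(\cN)$, so (1) follows from \eqref{eq:bound}. Part (2) is Proposition \ref{prop:line}. Part (3) follows from Proposition \ref{prop:collision} and Lemma \ref{lem:fiber}. \qed

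\subsection{Proof of Theorem \ref{thm:scroll}}
In this subsection $S=\bP E$ has dimension $b\geq4$, we put $m=b-1$, and $C\subset S$ is a general HBN curve with $k>b$ and $g\geq2$. Let $\cN$ be any vector bundle on $C$ that agrees with $N_C$ outside a finite set.

Let $\Gamma$ consist of either $1$ or $b+1$ points $p_j$ of a general fiber. Accordingly, let $R_1,\dots,R_m$ be general vertical lines or rational normal curves through $\Gamma$. As in Proposition \ref{prop:collision}, extend them to families $R_i(c)$. Their tangent directions give decompositions $N_C|_{\Delta_j}=\bigoplus_i\Lambda_{ij}$, with projections $\pr_{ij}$. Fix general constants $c_1,\dots,c_m$. By a \textit{block} we mean the curves $R_i(c_i\tau)$, for a small $\tau\neq0$, with one marked point on each of them and with marked points at $\Gamma$.

To a block we associate the bundle $\cN_\tau$ that agrees with $\cN$ outside the discs and has
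\[
	\cN_\tau|_{\Delta_j}=\bigoplus_i\Lambda_{ij}([c_i\tau]-[0]).
\]
This is a deformation of $\cN_0=\cN$. Its Kodaira--Spencer class $\xi\in H^1\cEnd(\cN)$ is represented, up to sign, by the principal parts $\sum_ic_i\pr_{ij}/z$ at the points $p_j$.

\begin{lemma}\label{lem:higgs}
If $\phi\in H^0(\cEnd(\cN)\otimes\omega_C)$ is not scalar, then $\langle\xi,\phi\rangle\neq0$ for a general block of either kind.
\end{lemma}
\begin{proof}
Let $\phi_j$ be the value of $\phi/dz$ at $p_j$. It is a non-scalar endomorphism of $N_C|_{p_j}=T_{p_j}P$. Let $v_j$ be tangent to $R_1$ at $p_j$, and let $\alpha_j$ be a nonzero covector killing the tangent directions of $R_2,\dots,R_m$. Up to sign, the coefficient of $c_1$ in $\langle\xi,\phi\rangle$ is
\begin{equation}\label{eq:pairing}
	\sum_j\tr(\phi_j\pr_{1j})=\sum_j\frac{\alpha_j(\phi_jv_j)}{\alpha_j(v_j)}.
\end{equation}
We show that this has a pole as a function of $R_1$. Each $\alpha_j$, taken by itself, is general, so $\alpha_j\circ\phi_j$ is not proportional to $\alpha_j$. For a block of lines there is one term, and we are done.

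For rational normal curves, take $p_1,\dots,p_b$ to be the coordinate points of $P$ and $p_0=(1:\cdots:1)$. Parametrize $R_1$ by $t\mapsto\left(\frac1{t-x_1}:\cdots:\frac1{t-x_b}\right)$. Then
\[
	v_0=(x_1,\dots,x_b)\bmod p_0,\qquad v_j=\left(\frac{1}{x_j-x_i}\right)_{i\neq j}\quad(j\geq1).
\]
The term $j=0$ of \eqref{eq:pairing} has a pole along the hyperplane $H=\{\alpha_0(x)=0\}$ of $\C^b/\C(1,\dots,1)$. This hyperplane is general, of dimension $b-2\geq2$. So for fixed $j\geq1$, the linear forms $x_j-x_i$ restrict to nonzero, pairwise non-proportional forms on $H$. Their reciprocals are linearly independent, and hence $\alpha_j(v_j)$ does not vanish identically on $H$. Thus the terms with $j\geq1$ have no pole along $H$.
\end{proof}

\begin{proposition}\label{prop:blocks}
There is a number $q_0$, depending on $C$, with the following property. For any sequence of at least $q_0$ kinds of blocks, one can attach blocks of these kinds to $C$ so that a general smoothing has a stable normal bundle satisfying interpolation.
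\end{proposition}
\begin{proof}
Attach the blocks in distinct fibers. Let $X$ be the resulting curve, $Z$ the set of marked points, and $\cN$ the bundle obtained from $N_C$ by the associated modifications. By \eqref{eq:vertical}, $N_X|_R(-\Gamma)$ is trivial on each rational component $R$, and its twist down by the marked point has no cohomology. So for a divisor $D\subset C$ away from these fibers,
\begin{equation}\label{eq:blocks}
	H^i(N_X(-Z-D))=H^i(\cN(-D)).
\end{equation}
Let $\chi=\chi(N_C)=h^0(N_C)$. Fix reduced divisors $D_-$ and $D_+$ of degrees $\lfloor\chi/m\rfloor$ and $\lceil\chi/m\rceil$.

By Lemma \ref{lem:higgs} and Serre duality, the classes $\xi$ of at most $h^1\cEnd(N_C)$ blocks span $H^1\cEnd(N_C)$ modulo $H^1(\cO_C)$. Varying their parameters $\tau$ gives a versal deformation of the projective bundle $\bP N_C$. Since $g\geq2$, for small general values of the parameters $\cN$ is stable. We also have $h^0(\cN(-D_\pm))\leq\chi$.

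Suppose next that for $D=D_-$ or $D_+$ there are nonzero sections $s$ of $\cN(-D)$ and $\theta$ of $\cN^\vee\otimes\omega_C(D)$. Then $\phi=s\otimes\theta$ has rank one, so it is not scalar. By Lemma \ref{lem:higgs}, the next block has $\langle\xi s,\theta\rangle\neq0$. So $s$ does not extend to first order, and $h^0(\cN(-D))$ drops for small $\tau\neq0$. A block with small $\tau$ preserves stability and does not increase any cohomology group. After at most $2\chi$ more blocks, each of $\cN(-D_\pm)$ has only one nonzero cohomology group at most, which means that
\[
	H^1(\cN(-D_-))=0,\qquad H^0(\cN(-D_+))=0.
\]
Further blocks with small $\tau$ preserve these conclusions.

The degrees of $D_-$ and $D_+$ differ by at most one. So \eqref{eq:blocks} and semicontinuity give interpolation for a general smoothing of $X$. The bundle $N_X|_C$ is a twist of $\cN$, hence stable, and $N_X$ is semistable on each rational component. A vector bundle on a connected nodal curve that is semistable on every component, and stable on one of them, is stable on a general smoothing \cite{CLV22}.
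\end{proof}

To finish the proof of Theorem \ref{thm:scroll}, we may fix $E=\cO(\vec e_+)$, since there are finitely many choices up to shift. Let $T\subset\Z_{\geq0}^2$ be the set of pairs $(\chi(T_\pi|_C),g)$, where $C$ runs over the HBN curves in $S$ of genus $g\geq2$ and degree $k$ over $\bP^1$. Since
\[
	\chi(T_\pi|_C)=bd-k\deg E-(b-1)(g-1),
\]
such a pair determines $d$, and hence $\vec e_-$. A block of lines adds $(bm,0)$ to the pair, and a block of rational normal curves adds $(0,bm)$. By Dickson's lemma, applied in each residue class modulo $bm$, the set $T$ is a finite union of sets $t+bm\,\Z^2_{\geq0}$ with $t\in T$. Proposition \ref{prop:blocks} applies to all but finitely many elements of each of these sets. The theorem now follows from Proposition \ref{prop:irreducible}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
We return to $\bP^r$, with $m=r-1$. If $\delta_{d,g}(n)=0$, then $mn\leq\nu$ by a dimension count. For the converse, we say that $(d,g)$ \textit{has threshold $J$} if HBN curves of this degree and genus exist and
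\[
	\delta_{d,g}(n)\leq\max\{0,\ mn-\nu+\max\{0,J-n\}\}\qquad\text{for all }n\geq0.
\]
It suffices to find a threshold with $\nu-mJ\geq0$. Indeed, $n=\lfloor\nu/m\rfloor$ is then at least $J$, so $\delta_{d,g}(n)=0$.

Suppose that $(d,g)$ has threshold $J$. By Theorem \ref{thm:steps}(2), the pair $(d+1,g)$ has threshold $J+1$. By Theorem \ref{thm:steps}(3) and the inequality $\max\{0,J-n+1\}-1\leq\max\{0,J-n\}$, the pair $(d+mr,g+m(\kappa-1))$ has threshold $J+\eta-1$. In both cases the values of $\delta$ at smaller arguments vanish, because $\delta$ is nondecreasing and $\delta_{d,g}(0)=0$. The first step raises $\nu-mJ$ by $2$, and the second raises it by $m$. It remains to choose a starting point.

Let $(d,g,k)$ be as in the theorem. Choose $c\geq1$ so that $g_0=g-c(\kappa-1)$ satisfies
\[
	2k-2-(\kappa-1)<g_0\leq2k-2.
\]
Put $d_0=d-cr-a$, where $a\geq0$ is chosen as follows. We write $\rho_0$ for the Brill--Noether number of $(d_0,g_0)$.
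\begin{enumerate}
	\item If $k\geq r+2$, take $a=\lfloor\rho/(r+1)\rfloor$. Then $0\leq\rho_0\leq r$ and $g_0\geq r+2$.
	\item If $k=r+1$, take $a=d-g-r$. Then $d_0=g_0+r$ and $r+1\leq \rho_0=g_0\leq 2r$.
\end{enumerate}
In both cases $0\leq\rho_0\leq g_0$ and $\rho_0+g_0\leq2k+2r$, and $(d_0,g_0,r)$ is not an exception in (D).

Let $\vec e=(\vec e_-,0^{r+1})$, where $\vec e_-$ is balanced of length $k-r-1$, has negative entries, and has $h^1(\cO(\vec e_-))=g_0-d_0+r$. Then $u(\vec e)=g_0-\rho_0$. By (A), on a general cover $C_0\to\bP^1$ of genus $g_0$, the locus $W^{\vec e}(C_0)\subset W^r_{d_0}(C_0)$ has dimension $\rho_0$. By (C), $H^1(A)=0$, so $C_0$ has general moduli. Hence a general $L\in W^{\vec e}(C_0)$ makes $C_0$ a general Brill--Noether curve. The fibers of the pencil span $\bP^r$ because $\cO^{\oplus(r+1)}\subset f_*L$, so $C_0$ is an HBN curve by (D).

Let $n_0=\lfloor\chi(N_{C_0/\bP^r})/m\rfloor$. From (D) and the sequence
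\[
	0\to A\to N_{C_0}\langle D\rangle\to N_{C_0/\bP^r}(-D)\to0
\]
we obtain $\delta_{d_0,g_0}(n_0)=0$.

Write $c=c_0+qm$ with $1\leq c_0\leq m$. Put $(d_1,g_1)=(d_0+c_0r,\ g_0+c_0(\kappa-1))$, and let $\nu_1$ be the corresponding value of $\nu$. By Theorem \ref{thm:steps}(1), $\delta_{d_1,g_1}(n_0)=0$. So for a general HBN curve $C_1$ with these invariants and a general $D$ of degree $n_0$, equation \eqref{eq:RR} gives $h^0(N_{C_1}\langle D\rangle)=w+3$, where
\begin{align*}
	w=\nu_1-mn_0&=(2k-2-g_0)+(\chi(N_{C_0/\bP^r})-mn_0)+c_0\eta\\
	&\leq r+(r-2)+3r(r-1)\leq3r^2.
\end{align*}
Since $g_1>2k-2$, we have $h^0(C_1,A)=3$ by (C). As long as $h^0(N_{C_1}\langle D\rangle)>3$, some section has nonzero image in $N_{C_1/\bP^r}$, and adding a general point to $D$ lowers $h^0$. By \eqref{eq:RR}, the pair $(d_1,g_1)$ therefore has threshold $J_1=n_0+w$, and
\[
	\nu_1-mJ_1=-(m-1)w\geq-3r^2(r-2).
\]

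We pass from $(d_1,g_1)$ to $(d,g)$ by $q$ steps of the second kind and $a$ steps of the first kind. This gives a threshold $J$ with
\[
	\nu-mJ\geq qm+2a-3r^2(r-2).
\]
Each rational normal curve raises $\rho+g$ by at most $2r$, and each line raises it by $r+1$. Hence
\[
	6r^4\leq\rho+g-2k\leq2r+2r(m+qm)+(r+1)a\leq2r^2+2r(qm+2a).
\]
It follows that $qm+2a\geq3r^3-r\geq3r^2(r-2)$, and so $\nu-mJ\geq0$. \qed

\begin{thebibliography}{CPJ+26}

\bibitem[ALY19]{ALY19} A.~Atanasov, E.~Larson, and D.~Yang, \textit{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. \textbf{257} (2019).

\bibitem[Bal89]{Bal89} E.~Ballico, \textit{A remark on linear series on general $k$-gonal curves}, Boll. Un. Mat. Ital. A (7) \textbf{3} (1989), 195--197.

\bibitem[CLV22]{CLV22} I.~Coskun, E.~Larson, and I.~Vogt, \textit{Stability of normal bundles of space curves}, Algebra Number Theory \textbf{16} (2022), 919--953.

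\bibitem[CPJ22]{CPJ22} K.~Cook-Powell and D.~Jensen, \textit{Components of Brill--Noether loci for curves with fixed gonality}, Michigan Math. J. \textbf{71} (2022), 19--45.

\bibitem[CPJ+26]{CPJ+26} K.~Cook-Powell, D.~Jensen, E.~Larson, H.~Larson, and I.~Vogt, \textit{The embedding theorem in Hurwitz--Brill--Noether theory}, Trans. Amer. Math. Soc. Ser. B \textbf{13} (2026), 30--55.

\bibitem[CS23]{CS23} I.~Coskun and G.~Smith, \textit{Stability of normal bundles of Brill--Noether curves}, arXiv:2306.12653.

\bibitem[EH83]{EH83} D.~Eisenbud and J.~Harris, \textit{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[Fon25a]{Fon25a} H.~Fontana, \textit{The Harder--Narasimhan filtration of a trigonal canonical curve}, arXiv:2505.14907.

\bibitem[Fon25b]{Fon25b} H.~Fontana, \textit{Tetragonal canonical curves}, arXiv:2512.16191.

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, and J.~Starr, \textit{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

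\bibitem[Gie82]{Gie82} D.~Gieseker, \textit{Stable curves and special divisors: Petri's conjecture}, Invent. Math. \textbf{66} (1982), 251--275.

\bibitem[HH85]{HH85} R.~Hartshorne and A.~Hirschowitz, \textit{Smoothing algebraic space curves}, Algebraic geometry, Sitges 1983, Lecture Notes in Math. \textbf{1124}, Springer, 1985, 98--131.

\bibitem[Lan18]{Lan18} A.~Landesman, \textit{Interpolation of varieties of minimal degree}, Int. Math. Res. Not. IMRN (2018).

\bibitem[Lar21]{Lar21} H.~Larson, \textit{A refined Brill--Noether theory over Hurwitz spaces}, Invent. Math. \textbf{224} (2021), 767--790.

\bibitem[Lin25a]{Lin25a} F.~Lin, \textit{Resolving the singularities of splitting loci}, arXiv:2507.01233.

\bibitem[Lin25b]{Lin25b} F.~Lin, \textit{When are splitting loci Gorenstein?}, arXiv preprint, 2025.

\bibitem[Liu26]{Liu26} X.~Liu, \textit{Normal bundles of hyperelliptic curves and uniform propagation of semistability}, arXiv:2610.12854.

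\bibitem[LLV25]{LLV25} E.~Larson, H.~Larson, and I.~Vogt, \textit{Global Brill--Noether theory over the Hurwitz space}, Geom. Topol. \textbf{29} (2025), 193--257.

\bibitem[LV23]{LV23} E.~Larson and I.~Vogt, \textit{Interpolation for Brill--Noether curves}, Forum Math. Pi \textbf{11} (2023), e25.

\bibitem[Ser84]{Ser84} E.~Sernesi, \textit{On the existence of certain families of curves}, Invent. Math. \textbf{75} (1984), 25--57.

\bibitem[Vog26]{Vog26} I.~Vogt, \textit{Recent advances in Brill--Noether theory and the geometry of Brill--Noether curves}, arXiv:2602.03660.

\end{thebibliography}

\end{document}
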